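\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\def\Ric{{\rm Ric}}
\def\MA{{\rm MA}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}

\begin{document}
\title{On the upper bound of Ricci curvature in a K\"ahler class\\
---an existence theorem beyond the stability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and main results}

This paper studies how small the largest eigenvalue of the Ricci tensor can be made in a given K\"ahler class. The question comes from X.~X.~Chen's work \cite{Chen06} on the energy $E_1$ and the K\"ahler Ricci flow. For a Fano manifold $X$ he introduced the invariant
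\[
\beta(X)=\inf_{\omega\in c_1(X)}\ \max_X|\Ric(\omega)-\omega|_\omega .
\]
He asked what it measures when there is no K\"ahler Einstein metric, and he guessed that it is related to the stability of the tangent bundle.

Pinching has two sides, and the lower side is now understood. The greatest lower bound on Ricci curvature goes back to Tian \cite{Tian92} and Sz\'ekelyhidi \cite{Sze}, and was computed for toric Fano manifolds by Li \cite{Li11}. For a Fano manifold it equals $\min\{1,\delta\}$, where $\delta$ is the stability threshold \cite{BBJ,CRZ}. A similar formula holds for other polarizations \cite{BBJ,Zhang}.

The upper side leads to the equation
\begin{equation}\label{eq:twisted}
\Ric(\omega)=t\omega-\theta,\qquad \theta>0 .
\end{equation}
When $t\le0$, it is solvable for every $\theta$ in the right class by Aubin and Yau \cite{Aubin,Yau}. When $0<t<\delta$, it is solvable by the variational method, as shown by K.~Zhang \cite{Zhang}. When $t>\delta$, the associated energy is unbounded below for every smooth $\theta$, and the sign of $\theta$ spoils the usual convexity argument. We have found no general existence theorem in the literature for this range. Our observation is that $\theta$ need not be fixed in advance: the supremum of the energies over all $\theta$ can be proper although none of them is bounded below.

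To state the results, let $X$ be a compact connected K\"ahler manifold of dimension $n$, let $\alpha$ be a K\"ahler class, and put
\begin{align*}
U(\alpha)&=\inf\{t\in\RR\mid \Ric(\omega)<t\omega\ \text{for some K\"ahler metric }\omega\in\alpha\},\\
\tau(\alpha)&=\inf\{t\in\RR\mid t\alpha-c_1(X)\ \text{is K\"ahler}\},\\
\sigma(\alpha)&=\min\{t\in\RR\mid t\alpha-c_1(X)\ \text{is pseudoeffective}\}.
\end{align*}
Clearly $\sigma\le\tau\le U$. Let $\delta(\alpha)>0$ be the stability threshold (Definition \ref{def:delta}).

\begin{theo}\label{th:main}
For every compact K\"ahler manifold and every K\"ahler class,
\begin{equation}\label{eq:main}
\tau\ \le\ U\ \le\ \max\{\tau,\ (n+1)\sigma-n\delta\}.
\end{equation}
In particular, suppose that $K_X$ is pseudoeffective, or more generally that $\sigma\le\delta$. Then, for every $t\in\RR$,
\[
\alpha\ \text{contains a metric with }\Ric(\omega)<t\omega
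\quad\Longleftrightarrow\quad t\alpha-c_1(X)\ \text{is K\"ahler}.
\]
\end{theo}

\begin{rem}\rm
The bundle $K_X$ is pseudoeffective exactly when $X$ is not uniruled (\cite{BDPP} for projective manifolds, \cite{Ou} in general). So on every non-uniruled manifold, cohomology is the only obstruction to an upper Ricci bound, whatever the sign of $t$. On an arbitrary manifold with $\tau>0$, the theorem gives $\tau\le U<(n+1)\tau$.
\end{rem}

\begin{rem}\rm
When $\tau>0$, the maximal existence time of the unnormalized K\"ahler Ricci flow starting in $\alpha$ is $1/\tau$ \cite{TZ}. If $\sigma\le\delta$, then for each $T<1/\tau$ the theorem provides an initial metric whose linear approximation $\omega-s\Ric(\omega)$ to the flow is K\"ahler for all $0\le s\le T$.
\end{rem}

On Fano manifolds there is a second obstruction. It is K-instability, and we determine its size up to a factor depending only on $n$.

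\begin{theo}\label{th:fano}
Let $X$ be a Fano manifold and $\alpha=c_1(X)$. Then $U=1$ if and only if $X$ is K-semistable. If $X$ is not K-semistable, then
\begin{equation}\label{eq:fano}
\frac{1-\delta}{n}\ \le\ U-1\ \le\ n(1-\delta).
\end{equation}
For $n\ge4$, the factor $n$ on the right cannot be replaced by $n-3$. Indeed, $X_n=\PP(\cO\oplus\cO(n-1))\to\PP^{n-1}$ has $\delta>\frac12$ and $U>\frac{n-1}{2}$.
\end{theo}

\begin{rem}\rm
Since $\beta\ge U-1$, Chen's invariant tends to infinity on the manifolds $X_n$, although each of them has a metric with $\Ric>\frac12\omega$. The cause is the instability of the tangent bundle (Lemma \ref{lem:slope}), as he guessed. This is not the only possible cause. The quintic del Pezzo fourfold has stable tangent bundle \cite{PW} and is K-unstable \cite{Fujita17}, so it has $U>1$.
\end{rem}

For torus invariant metrics the method gives the exact answer in every class. Let $X$ be toric, and let
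\[
P=\{y\in\RR^n\mid \ell_i(y)=\langle y,v_i\rangle+a_i\ge0\ \text{for all }i\}
\]
be the moment polytope of $\alpha$, with primitive inward normals $v_i$. Let $b$ be its barycenter and put $S_i=\ell_i(b)$.

\begin{theo}\label{th:toric}
The class $\alpha$ contains a torus invariant K\"ahler metric with $\Ric(\omega)<t\omega$ if and only if $t>\tau$ and $tS_i>1$ for all $i$.
\end{theo}

\begin{rem}\rm
For a toric Fano manifold with $\alpha=c_1(X)$, Li's greatest lower bound is $\min_i1/S_i$. The least upper bound among invariant metrics is $\max_i1/S_i$. For $\PP^2$ blown up at one point these numbers are $6/7$ and $6/5$.
\end{rem}

We do not compute $\beta$ itself, because our metrics come with no explicit lower Ricci bound. Nor do we obtain the exact value of $U$ for a K-unstable Fano manifold.

The existence proof uses Berman's formulation of Monge--Amp\`ere equations by energy and entropy \cite{Berman} and the compactness theorem of \cite{BBEGZ}. The new step is the min-max over twisting forms in Section \ref{sec:criterion}. The two obstructions in Section \ref{sec:obstructions} adapt known arguments of Kobayashi \cite{Kob} and of Chen and Berman--Berndtsson \cite{Chen09,BB17}. The toric estimate is close to those in \cite{BB13,San}. For the related problem of positive scalar curvature in a fixed class, see Sha \cite{Sha}.

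\section{Basic K\"ahler geometry}

\subsection{Setup of notations}

Write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. A smooth positive volume form $\nu$ has Ricci form $\Ric(\nu)=-dd^c\log\nu\in c_1(X)$. We put $\Ric(\omega)=\Ric(\omega^n)$ and $R(\omega)={\rm tr}_\omega\Ric(\omega)$. For a K\"ahler form $\eta$, let
\[
\cP(\eta)=\{\chi\in C^\infty(X,\RR)\mid \eta+dd^c\chi>0\}.
\]
Every $\eta$-plurisubharmonic ($\eta$-psh) function is a decreasing limit of elements of $\cP(\eta)$; see \cite{BK}.

Fix a K\"ahler form $\omega_0\in\alpha$. Put $V=\alpha^n$, $\omega_\varphi=\omega_0+dd^c\varphi$ and $\MA(\varphi)=V^{-1}\omega_\varphi^n$.

\subsection{Energy and entropy}

The Monge--Amp\`ere energy is the concave functional
\[
E(\varphi)=\frac1{(n+1)V}\sum_{j=0}^n\int_X\varphi\,\omega_\varphi^j\wedge\omega_0^{n-j}.
\]
Let $\cE^1$ be the space of $\omega_0$-psh functions of finite energy. The energy of a probability measure $\mu$ is
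\begin{equation}\label{eq:Estar}
E^*(\mu)=\sup_{\varphi\in\cE^1}\Big(E(\varphi)-\int_X\varphi\,d\mu\Big)\ \ge\ 0 .
\end{equation}
By monotone approximation, the supremum may be taken over $\cP(\omega_0)$.

The relative entropy of two probability measures is $H(\mu|\nu)=\int\log(d\mu/d\nu)\,d\mu$ if $\mu\ll\nu$, and $+\infty$ otherwise. It is convex and weakly lower semicontinuous in $\mu$. It is nonnegative and vanishes only for $\mu=\nu$. Consequently
\begin{equation}\label{eq:gibbs}
H(\mu|\nu)\ \ge\ \int f\,d\mu-\log\int e^f\,d\nu .
\end{equation}
Let $\nu$ be a smooth positive volume form of mass one, and write $H(\mu)=H(\mu|\nu)$. We use the following known facts. The first three are in \cite[Sections 1 and 2]{BBEGZ}.

\begin{enumerate}
\item[(a)] For every $L\ge 0$, the set $\{H\le L\}$ is weakly compact, and $E^*$ is finite and weakly continuous on it.
\item[(b)] If $E^*(\mu)<\infty$, then $\mu=\MA(\varphi)$ for a unique $\varphi\in\cE^1$ with $\sup\varphi=0$. This $\varphi$ attains the supremum in \eqref{eq:Estar}. Aubin's functionals $I$ and $J$ satisfy $E^*(\mu)=I(\varphi)-J(\varphi)$ and $I\le(n+1)J$.
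\item[(c)] If $\varphi\in\cE^1$, then $e^{-\varphi}\in L^p(\nu)$ for all $p<\infty$. If $\MA(\varphi)$ has a density in $L^2(\nu)$, then $\varphi$ is continuous (Ko\l odziej's theorem).
\item[(d)] A bounded $\omega_0$-psh solution of $\MA(\varphi)=e^{F(\varphi,z)}\nu$, with $F$ smooth on $\RR\times X$, is smooth \cite{ST}.
\end{enumerate}
In (b) we have $I(\varphi)=\int\varphi\,\MA(0)-\int\varphi\,d\mu\le-\int\varphi\,d\mu$. Hence
\begin{equation}\label{eq:IJ}
-\int_X\varphi\,d\mu\ \ge\ \frac{n+1}{n}\,E^*(\mu).
\end{equation}

\begin{defi}\label{def:delta}
The threshold $\delta(\alpha)$ is the supremum of all $\lambda>0$ such that
\[
\sup_{\varphi\in\cP(\omega_0)}\int_Xe^{\lambda(E(\varphi)-\varphi)}\,d\nu<\infty .
\]
\end{defi}

It does not depend on $\omega_0$ or $\nu$, and it is positive by Tian's estimate \cite{Tian87}. Taking $f=\lambda(E(\varphi)-\varphi)$ in \eqref{eq:gibbs} gives
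\begin{equation}\label{eq:entropy}
H(\mu)\ge\lambda E^*(\mu)-C_\lambda,\qquad 0<\lambda<\delta .
\end{equation}
For an ample class, K.~Zhang \cite{Zhang} proved that $\delta$ equals the algebraic threshold $\inf_vA(v)/S(v)$. Here $v$ runs over divisorial valuations, $A$ is the log discrepancy, and $S$ is the expected vanishing order \cite{BJ}.

\subsection{The K-energy of a Fano manifold}

Now let $\alpha=c_1(X)$. The K-energy $M$ is defined by $M(0)=0$ and
\[
\frac{d}{ds}M(\varphi_s)=\int_X\dot\varphi_s\,\big(n-R(\omega_{\varphi_s})\big)\,\MA(\varphi_s).
\]
Theorem \ref{th:fano} uses three more facts.

\begin{enumerate}
\item[(e)] Let $\varphi\in\cP(\omega_0)$, and let $\xi$ be the initial velocity of the weak geodesic from $0$ to $\varphi$. Then $E(\varphi)=\int\xi\,\MA(0)$ and
\[
M(\varphi)\ge\int_X\xi\,\big(n-R(\omega_0)\big)\,\MA(0).
\]
The inequality follows from the convexity of $M$; see \cite[Section 3]{BB17}.
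\item[(f)] $X$ is K-semistable if and only if $\delta\ge1$ \cite{Fujita19,Li17,BJ}. If $\delta<1$, then $\delta$ is the infimum of $A(v)/S(v)$ over the valuations induced by special test configurations \cite{BLZ}.
\item[(g)] Let $v$ be such a valuation and let $k$ be sufficiently divisible. Take a basis $\{e_j\}$ of $H^0(X,-kK_X)$ adapted to the filtration by $v$, and a metric on $-K_X$ with curvature $\omega_0$. Put
\[
\varphi_s=\frac1k\log\sum_je^{s\,v(e_j)}|e_j|^2 .
\]
Then $E(\varphi_s)/s\to S(v)$ and $M(\varphi_s)/s\to A(v)-S(v)$ as $s\to\infty$. These are the slope formulas of \cite{BHJ}, combined with the formula for the Futaki invariant in \cite{Fujita19,Li17}.
\end{enumerate}

\section{Proof of Theorem \ref{th:main}}

Fix $t>\tau$ and a K\"ahler form $\theta_0\in t\alpha-c_1(X)$. From now on, $\nu$ is the volume form of mass one with
\[
\Ric(\nu)=t\omega_0-\theta_0 .
\]
Suppose that $\varphi\in\cP(\omega_0)$ and $\chi\in\cP(\theta_0)$ satisfy
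\begin{equation}\label{eq:MA}
\MA(\varphi)=Z^{-1}e^{\chi-t\varphi}\,\nu
\end{equation}
for a constant $Z>0$. Then
\[
\Ric(\omega_\varphi)=t\omega_\varphi-(\theta_0+dd^c\chi)<t\omega_\varphi .
\]
So our task is to solve \eqref{eq:MA} for the pair $(\varphi,\chi)$.

\subsection{An existence criterion}\label{sec:criterion}

For a probability measure $\mu$, define
\[
\Lambda(\mu)=\sup_{\chi\in\cP(\theta_0)}\Big(\int_X\chi\,d\nu-\int_X\chi\,d\mu\Big).
\]
By monotone convergence,
\begin{equation}\label{eq:singular}
\Lambda(\mu)\ge\int_X\chi\,d\nu-\int_X\chi\,d\mu\qquad\text{for every $\theta_0$-psh function }\chi .
\end{equation}
Let $\Gamma$ be a compact group of automorphisms preserving $\omega_0$ and $\theta_0$, and hence $\nu$. It is trivial in the proof of Theorem \ref{th:main} and a torus in the proof of Theorem \ref{th:toric}.

\begin{prop}\label{prop:criterion}
Let $t>0$. Suppose there are $\varepsilon\in(0,1]$ and $C\ge0$ such that
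\begin{equation}\label{eq:proper}
H(\mu)-tE^*(\mu)+\Lambda(\mu)\ \ge\ \varepsilon H(\mu)-C
\end{equation}
for every $\Gamma$-invariant probability measure $\mu$ of finite entropy. Then \eqref{eq:MA} has a smooth $\Gamma$-invariant solution $(\varphi,\chi)$. In particular, $\alpha$ contains a $\Gamma$-invariant metric with $\Ric(\omega)<t\omega$.
\end{prop}

\begin{proof}
All measures in this proof are $\Gamma$-invariant probability measures. Averaging $\chi$ over $\Gamma$ does not change the quantity defining $\Lambda(\mu)$, and neither does adding a constant. So it suffices to use invariant $\chi$ with $\int\chi\,d\nu=0$.

\medskip
\noindent{\it Step 1. Reduction to finitely many twisting forms.}
Put $L=(C+1)/\varepsilon$ and $\cM=\{\mu\mid H(\mu)\le L\}$. This set is weakly compact by (a). For each $\chi$ as above, let
\[
O_\chi=\Big\{\mu\in\cM\ \Big|\ (1-\varepsilon)H(\mu)-tE^*(\mu)-\int\chi\,d\mu>-C-1\Big\}.
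\]
It is open in $\cM$, because $H$ is lower semicontinuous and the other two terms are continuous on $\cM$. By \eqref{eq:proper}, these sets cover $\cM$. Choose a finite subcover $O_{\chi_1},\dots,O_{\chi_N}$. Let $\cK\subset\cP(\theta_0)$ be the convex hull of $\chi_1,\dots,\chi_N$, and define
\[
G(\mu)=H(\mu)-tE^*(\mu)+\max_{\chi\in\cK}\int(-\chi)\,d\mu .
\]
By the choice of the subcover,
\begin{equation}\label{eq:G}
G(\mu)>\varepsilon H(\mu)-C-1\qquad\text{for all }\mu\in\cM .
\end{equation}

\medskip
\noindent{\it Step 2. An interior minimum.}
The functional $G$ is lower semicontinuous on $\cM$, so it attains its minimum there at some $\mu_*$. We have $\nu\in\cM$ and $G(\nu)=-tE^*(\nu)\le0$. Thus $G(\mu_*)\le0$, and \eqref{eq:G} gives the strict inequality
\begin{equation}\label{eq:interior}
H(\mu_*)<L .
\end{equation}
By (b), $\mu_*=\MA(\varphi)$ for a unique $\varphi\in\cE^1$ with $\sup\varphi=0$. Uniqueness shows that $\varphi$ is $\Gamma$-invariant.

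\medskip
\noindent{\it Step 3. Passing to a convex problem.}
For $\mu$ of finite entropy, put
\[
\Psi(\mu)=H(\mu)+t\int\varphi\,d\mu+\max_{\chi\in\cK}\int(-\chi)\,d\mu .
\]
This functional is convex. It is finite by (c) and \eqref{eq:gibbs}. Since $t>0$, \eqref{eq:Estar} gives
\[
\Psi(\mu)-tE(\varphi)\ge G(\mu),
\]
with equality at $\mu_*$ by (b). Hence $\mu_*$ minimizes $\Psi$ on $\cM$.

Let $\mu$ be any measure of finite entropy. By \eqref{eq:interior} and the convexity of $H$, the measure $(1-s)\mu_*+s\mu$ lies in $\cM$ for small $s>0$. The convexity of $\Psi$ then gives $\Psi(\mu)\ge\Psi(\mu_*)$. So $\mu_*$ minimizes $\Psi$ among all measures of finite entropy.

\medskip
\noindent{\it Step 4. The equation.}
Choose $\chi$ in the compact convex set $\cK$ so as to minimize $\int e^{\chi-t\varphi}d\nu$. Call the minimum $Z$, and put
\[
\hat\mu=Z^{-1}e^{\chi-t\varphi}\,\nu .
\]
By (c), the density of $\hat\mu$ lies in every $L^p$, so $\hat\mu$ has finite entropy. Differentiating along segments in $\cK$ gives $\int(\chi'-\chi)\,d\hat\mu\ge0$ for all $\chi'\in\cK$. Thus the maximum in $\Psi(\hat\mu)$ is attained at $\chi$, and
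\[
\Psi(\hat\mu)=H(\hat\mu)+\int(t\varphi-\chi)\,d\hat\mu=-\log Z .
\]
On the other hand,
\[
\Psi(\mu_*)\ \ge\ H(\mu_*)+\int(t\varphi-\chi)\,d\mu_*\ =\ H(\mu_*|\hat\mu)-\log Z .
\]
By Step 3, $\Psi(\mu_*)\le\Psi(\hat\mu)$. Therefore $H(\mu_*|\hat\mu)=0$, that is, $\mu_*=\hat\mu$. This is equation \eqref{eq:MA}.

The function $\varphi$ is continuous by (c). Since $\chi$ is smooth, $\varphi$ is smooth by (d). The form $\omega_\varphi$ is semipositive with positive determinant, so it is K\"ahler.
\end{proof}

\subsection{A lower bound for $\Lambda$}

The gain over a fixed twisting form comes from letting $\chi$ contain a multiple of the potential of $\mu$.

\begin{lem}\label{lem:gain}
There is a constant $C$ such that every probability measure $\mu$ of finite entropy satisfies
\[
\Lambda(\mu)\ \ge\ \frac{n+1}{n}\,(t-\sigma)\,E^*(\mu)-C .
\]
\end{lem}

\begin{proof}
Put $a=t-\sigma$, which is positive because $t>\tau\ge\sigma$. The form $\theta_0-a\omega_0$ represents the pseudoeffective class $\sigma\alpha-c_1(X)$. So we can fix a quasi-psh function $\psi\le0$ with
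\[
\theta_0-a\omega_0+dd^c\psi\ge0 .
\]
Write $\mu=\MA(\varphi)$ with $\sup\varphi=0$. Then $\chi=a\varphi+\psi$ is $\theta_0$-psh.

The integral $\int\chi\,d\nu$ is bounded below independently of $\mu$, because normalized $\omega_0$-psh functions are bounded in $L^1(\nu)$. Since $\psi\le0$, \eqref{eq:IJ} gives
\[
-\int\chi\,d\mu\ \ge\ -a\int\varphi\,d\mu\ \ge\ \frac{n+1}{n}\,a\,E^*(\mu).
\]
Now apply \eqref{eq:singular}.
\end{proof}

\subsection{The proof of Theorem \ref{th:main}}

If $\Ric(\omega)<t\omega$, then $t\omega-\Ric(\omega)$ is a K\"ahler form in $t\alpha-c_1(X)$. This gives $\tau\le U$ and the forward implication in the theorem.

Conversely, let $t>\max\{\tau,(n+1)\sigma-n\delta\}$. If $t\le0$, the theorems of Aubin and Yau solve \eqref{eq:MA} with $\chi=0$. So assume $t>0$, and put
\[
\kappa=t-\frac{n+1}{n}(t-\sigma)=\frac{(n+1)\sigma-t}{n}.
\]
Then $\kappa<\delta$. Let $\kappa_+=\max\{\kappa,0\}$ and choose $\lambda\in(\kappa_+,\delta)$. Lemma \ref{lem:gain} and \eqref{eq:entropy} give
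\[
H-tE^*+\Lambda\ \ge\ H-\kappa_+E^*-C\ \ge\ \Big(1-\frac{\kappa_+}{\lambda}\Big)H-C' .
\]
Proposition \ref{prop:criterion} now provides a metric with $\Ric(\omega)<t\omega$. This proves \eqref{eq:main}.

If $\sigma\le\delta$, then $(n+1)\sigma-n\delta\le\sigma\le\tau$, so every $t>\tau$ is allowed. The K\"ahler cone is open, so $t>\tau$ holds exactly when $t\alpha-c_1(X)$ is K\"ahler. Finally, if $K_X$ is pseudoeffective, then $\sigma\le0<\delta$. \qed

\section{The proofs of Theorems \ref{th:fano} and \ref{th:toric}}

\subsection{Two obstructions}\label{sec:obstructions}

\begin{lem}\label{lem:slope}
If $\omega\in\alpha$ satisfies $\Ric(\omega)\le t\omega$, then every coherent subsheaf $F\subset T_X$ of rank $r>0$ satisfies
\[
\frac{n\,c_1(F)\cdot\alpha^{n-1}}{r\,\alpha^n}\ \le\ t .
\]
\end{lem}

\begin{proof}
Put $c=n\,c_1(F)\cdot\alpha^{n-1}/\alpha^n$. Choose a metric on $\det F$ whose curvature has constant $\omega$-trace $c$. Since $\omega$ is K\"ahler, the mean curvature of $T_X$ is the Ricci endomorphism. So the mean curvature of $\bigwedge^rT_X\otimes(\det F)^{-1}$ is at most $rt-c$. The inclusion of $F$ gives a nonzero holomorphic section of this bundle. The Bochner formula therefore forces $rt-c\ge0$.
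\end{proof}

\begin{lem}\label{lem:unstable}
Let $X$ be a Fano manifold with $\delta<1$. If $\omega\in c_1(X)$ satisfies $\Ric(\omega)\le t\omega$, then $\delta\ge1-n(t-1)$.
\end{lem}

\begin{proof}
Take $\omega_0=\omega$. Then $R(\omega_0)\le nt$, and integration shows that $t\ge1$.

Let $\varphi\in\cP(\omega_0)$, put $m=\min\varphi$, and let $\xi$ be as in (e). The path of constants $s\mapsto sm$ is a subgeodesic. It starts at $0$ and ends below $\varphi$, so it lies below the weak geodesic. Hence $\xi\ge m$. Since $n-R(\omega_0)$ has mean zero, (e) gives
\begin{equation}\label{eq:Mlower}
M(\varphi)\ \ge\ \int_X(\xi-m)\big(n-R(\omega_0)\big)\,\MA(0)\ \ge\ -n(t-1)\big(E(\varphi)-m\big).
\end{equation}

Apply this to the potentials $\varphi_s$ in (g). Because $v(e_j)\ge0$, they are bounded below uniformly for $s\ge0$. Dividing \eqref{eq:Mlower} by $s$ and letting $s\to\infty$, we obtain
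\[
A(v)-S(v)\ge-n(t-1)S(v).
\]
Divide by $S(v)$ and take the infimum over $v$, using (f).
\end{proof}

\subsection{The proof of Theorem \ref{th:fano}}

For $\alpha=c_1(X)$ we have $\sigma=\tau=1$. Theorem \ref{th:main} gives
\[
1\le U\le\max\{1,\ 1+n(1-\delta)\}.
\]
Thus $U=1$ when $\delta\ge1$. When $\delta<1$, Lemma \ref{lem:unstable} gives $U\ge1+(1-\delta)/n>1$. With (f), this proves the characterization of K-semistability and \eqref{eq:fano}.

It remains to treat $X_n$. This is a toric Fano manifold with anticanonical polytope
\[
P=\Big\{y\in\RR^n\ \Big|\ |y_n|\le1,\quad y_j\ge-1\ \ (j<n),\quad \sum_{j<n}y_j\le1+(n-1)y_n\Big\}.
\]
The slice at height $y_n$ is a simplex of size $n+(n-1)y_n$.

Let $b_n\in(-1,1)$ be the last coordinate of the barycenter. The facets $y_n=\mp1$ have $S_i=1\pm b_n<2$. The other $n$ functions $\ell_i$ are permuted by symmetries of $P$, and their sum is $n+(n-1)y_n$. So each of them has
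\[
S_i=\frac{n+(n-1)b_n}{n}<2 .
\]
The toric formula $\delta=\min_i1/S_i$ \cite{Li11,BJ} gives $\delta>\frac12$.

Let $D$ be the divisor corresponding to the facet $P_+=P\cap\{y_n=1\}$. The vector field that rotates the fibers of $X_n\to\PP^{n-1}$ vanishes on $D$. Hence $\cO(D)$ is a subsheaf of $T_{X_n}$. We have
\[
|P_+|=\frac{(2n-1)^{n-1}}{(n-1)!},\qquad
|P|=\frac{(2n-1)^n-1}{n(n-1)\,(n-1)!}.
\]
By Lemma \ref{lem:slope},
\[
U\ \ge\ \frac{n\,D\cdot\alpha^{n-1}}{\alpha^n}=\frac{|P_+|}{|P|}>\frac{n(n-1)}{2n-1}>\frac{n-1}{2}.
\]
For $n\ge4$ it follows that $X_n$ is K-unstable and $U-1>\frac{n-3}{2}>(n-3)(1-\delta)$. \qed

\subsection{The proof of Theorem \ref{th:toric}}

The condition $t>\tau$ is necessary, so we assume it. Translate $P$ so that $b=0$; then $a_i=S_i$. Since $c_1(X)$ is the sum of the toric divisors, the K\"ahler class $t\alpha-c_1(X)$ has polytope
\[
Q=\{y\mid\langle y,v_i\rangle+tS_i-1\ge0\ \text{for all }i\}.
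\]
The inequalities $tS_i>1$ say exactly that $0\in{\rm int}\,Q$.

On the open orbit use the coordinates $x_j=\log|z_j|^2$. An invariant K\"ahler form in $\alpha$ is $dd^cu$, where $u(x)$ is convex and differs from the support function of $P$ by a bounded function. The gradient $\nabla u$ is a diffeomorphism from $\RR^n$ onto ${\rm int}\,P$. The same statements hold for $t\alpha-c_1(X)$ and $Q$.

\medskip
\noindent{\it Necessity.}
Suppose that $\omega=dd^cu$ has $\Ric(\omega)<t\omega$. Then
\[
w=tu+\log\det D^2u
\]
is the potential of the K\"ahler form $t\omega-\Ric(\omega)$, and $\nabla w$ takes values in ${\rm int}\,Q$. The function $\det D^2u$ is integrable. So is its gradient, which equals $(\nabla w-t\nabla u)\det D^2u$. Hence that gradient has integral zero, and
\[
\int_{\RR^n}\nabla w\,\det D^2u\,dx=t\int_{\RR^n}\nabla u\,\det D^2u\,dx=t\int_Py\,dy=0 .
\]
Thus $0$ is an average of points of ${\rm int}\,Q$, and so $0\in{\rm int}\,Q$.

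\medskip
\noindent{\it Sufficiency.}
Assume $tS_i>1$ for all $i$; in particular $t>0$. We verify \eqref{eq:proper} with $\Gamma$ the compact torus. Choose invariant forms $\omega_0=dd^cu_0$ and $\theta_0=dd^cw_0$. Choose $r>0$ such that the closed ball $B_r$ about the origin lies in both $P$ and $Q$.

We regard invariant measures of finite entropy as measures on $\RR^n$. After adding a constant to $w_0$, we have $\nu=e^{w_0-tu_0}dx$. As $\nu$ is a smooth volume form on $X$, this density decays exponentially. By \eqref{eq:gibbs}, any measure $\mu=\rho\,dx$ of finite entropy has a finite first moment. Put
\[
h=\int\rho\log\rho\,dx,\qquad m=\int|x|\,d\mu,\qquad \bar x=\int x\,d\mu .
\]
Below, constants are independent of $\mu$. First,
\begin{equation}\label{eq:toricH}
H(\mu)=h+\int(tu_0-w_0)\,d\mu\ \le\ h+C_0(m+1).
\end{equation}

Next we estimate $\Lambda$. For $p\in Q$, the function $\chi_p=\langle p,x\rangle-w_0$ is bounded above, so it extends to a $\theta_0$-psh function on $X$. The integrals $\int\chi_p\,d\nu$ are bounded uniformly in $p$. Choose $p\in B_r$ with $\langle p,\bar x\rangle=-r|\bar x|$. Then \eqref{eq:singular} gives
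\begin{equation}\label{eq:toricLambda}
\Lambda(\mu)\ \ge\ \int w_0\,d\mu+r|\bar x|-C .
\end{equation}

We claim that, for some $c>0$,
\begin{equation}\label{eq:toricE}
E^*(\mu)\ \le\ \int u_0\,d\mu-c\int|x-\bar x|\,d\mu+C .
\end{equation}
Since $E$ is concave, the supremum in \eqref{eq:Estar} may be taken over smooth invariant potentials $\varphi=u-u_0$. Let $\ell$ be normalized Lebesgue measure on $P$, and let $u^*$ be the Legendre transform of $u$. Then $E(\varphi)=\int(u_0^*-u^*)\,d\ell$; see \cite{BB13}. So it is enough to prove
\begin{equation}\label{eq:coupling}
\int u\,d\mu+\int u^*\,d\ell\ \ge\ c\int|x-\bar x|\,d\mu .
\end{equation}
Fix $j$ and define
\[
f(x)={\rm sgn}(x_j-\bar x_j)-\int{\rm sgn}(x_j-\bar x_j)\,d\mu,\qquad
g(y)=\frac{y_j}{2r}\,{\bf 1}_{B_r}(y).
\]
Then $|fg|\le1$ and $\int f\,d\mu=\int g\,d\ell=0$. Hence $\pi=(1+fg)\,\mu\otimes\ell$ is a probability measure with marginals $\mu$ and $\ell$. We also have $\int y\,d\ell=0$, and $\int y\,g\,d\ell$ is a fixed positive multiple $c'$ of the $j$th coordinate vector. Integrating $u(x)+u^*(y)\ge\langle x,y\rangle$ against $\pi$ gives
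\[
\int u\,d\mu+\int u^*\,d\ell\ \ge\ c'\int x_jf\,d\mu=c'\int|x_j-\bar x_j|\,d\mu .
\]
Averaging over $j$ proves \eqref{eq:coupling}, and hence \eqref{eq:toricE}.

When we combine \eqref{eq:toricH}, \eqref{eq:toricLambda} and \eqref{eq:toricE}, the terms containing $u_0$ and $w_0$ cancel. We obtain
\[
H-tE^*+\Lambda\ \ge\ h+tc\int|x-\bar x|\,d\mu+r|\bar x|-C\ \ge\ h+c_2m-C,
\]
where $c_2=\min\{tc,r\}$. Comparing $\mu$ with the probability density proportional to $e^{-\eta|x|}$ shows that $h+\eta m\ge-C_\eta$ for every $\eta>0$. Choose $\varepsilon\in(0,1)$ with $\varepsilon C_0<c_2$, and put $\eta=(c_2-\varepsilon C_0)/(1-\varepsilon)$. By \eqref{eq:toricH},
\[
h+c_2m=\varepsilon(h+C_0m)+(1-\varepsilon)(h+\eta m)\ \ge\ \varepsilon H-C .
\]
This is \eqref{eq:proper}. Proposition \ref{prop:criterion} completes the proof. \qed

\section{Future problems}

\begin{enumerate}
\item Is there an algebraic formula for $U$ on a K-unstable Fano manifold? In particular, does the existence of one metric with $\Ric(\omega)<t\omega$ imply \eqref{eq:proper}? The proof of Theorem \ref{th:toric} shows that it does in the torus invariant setting.
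\item Can a metric without torus symmetry do better than the bound in Theorem \ref{th:toric}? For $\PP^2$ blown up at one point, our results give $15/14\le U\le6/5$.
\item Can both sides be controlled by one metric with explicit constants? For example, is $\beta(X)\le Cn(1-\delta)$ for every K-unstable Fano manifold, with $C$ an absolute constant? The manifolds $X_n$ show that the factor $n$ would be necessary.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Aubin} T. Aubin, \'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes, Bull. Sci. Math. 102 (1978).
\bibitem{Berman} R. Berman, A thermodynamical formalism for Monge--Amp\`ere equations, Moser--Trudinger inequalities and K\"ahler--Einstein metrics, Adv. Math. 248 (2013).
\bibitem{BB13} R. Berman and B. Berndtsson, Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties, Ann. Fac. Sci. Toulouse Math. 22 (2013).
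\bibitem{BB17} R. Berman and B. Berndtsson, Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics, J. Amer. Math. Soc. 30 (2017).
\bibitem{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties, J. Reine Angew. Math. 751 (2019).
\bibitem{BBJ} R. Berman, S. Boucksom and M. Jonsson, A variational approach to the Yau--Tian--Donaldson conjecture, J. Amer. Math. Soc. 34 (2021).
\bibitem{BK} Z. B\l ocki and S. Ko\l odziej, On regularization of plurisubharmonic functions on manifolds, Proc. Amer. Math. Soc. 135 (2007).
\bibitem{BJ} H. Blum and M. Jonsson, Thresholds, valuations, and K-stability, Adv. Math. 365 (2020).
\bibitem{BLZ} H. Blum, Y. Liu and C. Zhou, Optimal destabilization of K-unstable Fano varieties via stability thresholds, Geom. Topol. 26 (2022).
\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, J. Algebraic Geom. 22 (2013).
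\bibitem{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson, Uniform K-stability and asymptotics of energy functionals in K\"ahler geometry, J. Eur. Math. Soc. 21 (2019).
\bibitem{CRZ} I. Cheltsov, Y. Rubinstein and K. Zhang, Basis log canonical thresholds, local intersection estimates, and asymptotically log del Pezzo surfaces, Selecta Math. 25 (2019).
\bibitem{Chen06} X. X. Chen, On the lower bound of energy functional $E_1$ (I)---a stability theorem on the K\"ahler Ricci flow, J. Geom. Anal. 16 (2006).
\bibitem{Chen09} X. X. Chen, Space of K\"ahler metrics III. On the lower bound of the Calabi energy and geodesic distance, Invent. Math. 175 (2009).
\bibitem{Fujita17} K. Fujita, Examples of K-unstable Fano manifolds with the Picard number 1, Proc. Edinb. Math. Soc. 60 (2017).
\bibitem{Fujita19} K. Fujita, A valuative criterion for uniform K-stability of $\mathbb Q$-Fano varieties, J. Reine Angew. Math. 751 (2019).
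\bibitem{Kob} S. Kobayashi, Differential geometry of complex vector bundles, Princeton University Press, 1987.
\bibitem{Li11} C. Li, Greatest lower bounds on Ricci curvature for toric Fano manifolds, Adv. Math. 226 (2011).
\bibitem{Li17} C. Li, K-semistability is equivariant volume minimization, Duke Math. J. 166 (2017).
\bibitem{Ou} W. Ou, A characterization of uniruled compact K\"ahler manifolds, arXiv:2501.18088.
\bibitem{PW} T. Peternell and J. Wi\'sniewski, On stability of tangent bundles of Fano manifolds with $b_2=1$, J. Algebraic Geom. 4 (1995).
\bibitem{San} F. Santambrogio, Dealing with moment measures via entropy and optimal transport, J. Funct. Anal. 271 (2016).
\bibitem{Sha} Z. Sha, Positive scalar curvature K\"ahler metrics and shifted K-stability, arXiv:2608.20030.
\bibitem{Sze} G. Sz\'ekelyhidi, Greatest lower bounds on the Ricci curvature of Fano manifolds, Compos. Math. 147 (2011).
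\bibitem{ST} G. Sz\'ekelyhidi and V. Tosatti, Regularity of weak solutions of a complex Monge--Amp\`ere equation, Anal. PDE 4 (2011).
\bibitem{Tian87} G. Tian, On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$, Invent. Math. 89 (1987).
\bibitem{Tian92} G. Tian, On stability of the tangent bundles of Fano varieties, Internat. J. Math. 3 (1992).
\bibitem{TZ} G. Tian and Z. Zhang, On the K\"ahler--Ricci flow on projective manifolds of general type, Chinese Ann. Math. Ser. B 27 (2006).
\bibitem{Yau} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I, Comm. Pure Appl. Math. 31 (1978).
\bibitem{Zhang} K. Zhang, A quantization proof of the uniform Yau--Tian--Donaldson conjecture, arXiv:2102.02438.
\end{thebibliography}

\end{document}
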